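\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\supp{\operatorname{supp}}

\begin{document}
\title{On the existence of pure and full almost-K\"ahler structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact symplectic manifold carries a calibrated almost complex structure $J$ which is pure and full in the sense of Li and Zhang, both for forms and for currents. In fact every de Rham class of degree two contains a $J$-invariant form. In dimension at least six, $J$ can be chosen so that its tamed and compatible cones coincide with a rational simplicial cone, cut out by embedded $J$-holomorphic curves. In the same dimensions we show that every rational subspace of $H^2$ containing the symplectic class is the invariant cohomology of a calibrated structure, and that generically the only closed invariant $2$-forms are the multiples of the symplectic form. We also answer a question of Fino and Tomassini on the Hard Lefschetz condition.
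\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact connected symplectic manifold, without boundary, of dimension $2n\geq 4$. An almost complex structure $J$ is \emph{tamed} by $\omega$ when $\omega$ is positive on all complex lines. It is \emph{calibrated} by $\omega$, and $(\omega,J)$ is \emph{almost-K\"ahler}, when $\omega$ is moreover $J$-invariant. For a fixed $J$, the classes of the symplectic forms which tame it fill a cone $\mathcal K^t_J(M)\subset H^2(M,\R)$, and those of the forms which calibrate it fill a subcone $\mathcal K^c_J(M)$.

To compare these cones, T.-J. Li and W. Zhang \cite{LZ} introduced the subspaces $H^{1,1}_J(M)_\R$ and $H^{(2,0),(0,2)}_J(M)_\R$ of $H^2(M,\R)$, consisting of the classes of closed $J$-invariant and $J$-anti-invariant forms. They call $J$ \emph{$\mathcal C^\infty$ pure} if these subspaces meet trivially, and \emph{$\mathcal C^\infty$ full} if they span. The two conditions together say that the Hodge decomposition
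$$
H^2(M,\R)=H^{1,1}_J(M)_\R\oplus H^{(2,0),(0,2)}_J(M)_\R
$$
survives the loss of integrability. Closed $2$-currents define in the same way subspaces $H_{1,1}^J(M)_\R$ and $H^J_{(2,0),(0,2)}(M)_\R$ of $H_2(M,\R)$, and the notions of \emph{pure} and \emph{full} structure.

In dimension $4$ much is known. Every almost complex structure is pure and full in both senses \cite{DLZ,FT}, and generically all of $H^2(M,\R)$ is $J$-invariant \cite{TWZZ}. A positive answer to Donaldson's question \cite{D2}, whether $\mathcal K^t_J\neq\emptyset$ implies $\mathcal K^c_J\ne\emptyset$, is given in the recent preprint \cite{OA}.

In higher dimension an almost-K\"ahler structure is always $\mathcal C^\infty$ pure \cite{DLZ,FT}, but it need not be $\mathcal C^\infty$ full \cite{ATZ}. A. Fino and A. Tomassini \cite{FT} constructed pure and full structures on several nilmanifolds and solvmanifolds, and sufficient conditions in terms of harmonic forms were found in \cite{FT,TWZ}. To our knowledge it was not known whether a general symplectic manifold admits a calibrated pure and full structure, or whether such a structure restricts the topology, as the Hodge decomposition of a K\"ahler manifold does. We show that there is no restriction.

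Sections \ref{calibrated} and \ref{divisors} contain preliminaries. In Section \ref{main} we prove the main result (Theorem \ref{existence}): \emph{every compact symplectic manifold has a calibrated $J$ with $H^{1,1}_J(M)_\R=H^2(M,\R)$, and this $J$ is pure and full in both senses.} If $n\geq3$, we can also arrange that
$$
\mathcal K^t_J(M)=\mathcal K^c_J(M)=\{a\in H^2(M,\R)\mid a(C_1)>0,\dots,a(C_b)>0\},
$$
where $C_1,\dots,C_b$ are embedded $J$-holomorphic curves forming a basis of $H_2(M,\R)$.

For $n\geq3$ the equation for a closed $J$-invariant form is overdetermined, so the forms and $J$ have to be built together. We start from Donaldson's symplectic hypersurfaces \cite{D1,Au2}, and from the normal form for their crossings due to McLean and to Tehrani, McLean and Zinger \cite{Mc,TMZ}. The idea of writing $[\omega]$ as a positive combination of such hypersurfaces is Opshtein's \cite{Op}, and semipositive forms concentrated near a divisor are familiar from $4$-dimensional inflation (see e.g. \cite{MO}). The new point is that, with $n+1$ hypersurfaces in each class, one can write down representatives which are sums of decomposable $2$-forms. An explicit isotopy of $\omega$ then makes all the summands symplectically orthogonal.

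In Section \ref{generic} we show that these structures are exceptional. If $n\geq3$, then for a generic calibrated $J$ every closed $J$-invariant $2$-form is a constant multiple of $\omega$ (Theorem \ref{rigid}). This is a calibrated counterpart of the local obstructions to the existence of a compatible form \cite{To,Le}. Combining the two constructions, we realize every rational subspace containing $[\omega]$ as $H^{1,1}_J(M)_\R$ (Theorem \ref{realization}).

Fino and Tomassini asked \cite[\S 4]{FT} for a compact symplectic manifold which satisfies the Hard Lefschetz condition and has a calibrated structure that is not pure and full. In Section \ref{lefschetz} we show that every projective manifold with $n\geq3$ and $b_2\geq3$, endowed with an integral K\"ahler form, is an example.

In the last section we obtain a decomposition by type in all degrees for every symplectic $6$-manifold, and for every symplectic manifold whose cohomology is generated in degrees at most $2$. We do not know whether this holds for all symplectic manifolds.

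\section{Calibrated almost complex structures}\label{calibrated}

A Riemannian metric $g$ determines a calibrated structure $J_g=(AA^*)^{-1/2}A$, where $\omega=g(A\cdot,\cdot)$. It commutes with every linear map preserving $g$ and $\omega$, and $J_g=J$ if $g=\omega(\cdot,J\cdot)$. Since metrics can be patched, calibrated structures given near disjoint closed sets agree, near those sets, with a global one. We equip $T^*M$ with the symplectic form dual to $\omega$.

\begin{lemma}\label{planes}
Let $K_i\subset O_i$ be finitely many pairs of a compact and an open subset of $M$. Let $P_i\subset T^*M|_{O_i}$ be symplectic subbundles such that $P_i$ and $P_j$ are orthogonal over $O_i\cap O_j$ for $i\neq j$. Then there is a calibrated $J$ which preserves $P_i$ near $K_i$, for every $i$.
\end{lemma}

\begin{proof}
Replace $K_i$ by a compact neighbourhood in $O_i$. Let $R_i$ be the symplectic involution equal to $-1$ on $P_i$ and to $1$ on its orthogonal complement. These involutions commute on overlaps. A point $x$ has a neighbourhood which lies in $O_i$ if $x\in K_i$ and misses $K_i$ otherwise. On it, average a metric over the finite group generated by the $R_i$ with $x\in K_i$. A partition of unity gives a metric $g$ which is $R_i$-invariant over $K_i$ for all $i$. Take $J=J_g$.
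\end{proof}

For $k\geq2$ let $E^k$ be the bundle of real forms of type $(k,0)+(0,k)$, and let $\pi^-=\pi^-_J$ be the orthogonal projection onto it.

\begin{lemma}\label{elliptic}
Let $J$ be calibrated. If $E^k$ has no non-zero closed section, then every class in $H^{2n-k}(M,\R)$ contains a smooth form $\psi$ with $\pi^-(*\psi)=0$.
\end{lemma}

\begin{proof}
If $\Psi\ne0$ has type $(k,0)$ and $\xi\neq0$ is a real covector, the $(k,1)$-part of $\xi\wedge(\Psi+\overline\Psi)$ is $\xi^{0,1}\wedge\Psi\neq0$. So $d$ has injective symbol on $E^k$, and $\pi^-d^*d$ is a self-adjoint elliptic operator on $E^k$. Its kernel is trivial, hence it is surjective. Given a closed $\psi_0$, we can therefore find $\eta$ with $\pi^-(*\psi_0+d^*\eta)=0$. Define $\psi$ by $*\psi=*\psi_0+d^*\eta$.
\end{proof}

\begin{prop}\label{criterion}
Let $J$ be calibrated, with $H^{1,1}_J(M)_\R=H^2(M,\R)$. Then $J$ is $\mathcal C^\infty$ pure and full, and it is pure and full. Every class of degree $2n-2$ contains a smooth form of type $(n-1,n-1)$.
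\end{prop}

\begin{proof}
Let $\alpha$ be a closed anti-invariant $2$-form, and let $\beta$ be a cohomologous invariant one. Since $(n-2)!\,*\alpha=\alpha\wedge\omega^{n-2}$, we have
$$
(n-2)!\,\|\alpha\|^2_{L^2}=\int_M\alpha\wedge\alpha\wedge\omega^{n-2}=\int_M\beta\wedge\alpha\wedge\omega^{n-2}=0 .
$$
Thus $\alpha=0$, and $J$ is $\mathcal C^\infty$ pure and full. Lemma \ref{elliptic} with $k=2$ gives the last assertion, and hence $H_{1,1}^J(M)_\R=H_2(M,\R)$. A closed anti-invariant current annihilates $H^{1,1}_J(M)_\R=H^2(M,\R)$, so its class is zero.
\end{proof}

We will also need two cases of Gromov's $h$-principle.

\begin{theorem}[{\cite[\S 3.4.2]{Gr}, \cite[Chapters 12 and 16]{EM}}]\label{gromov}
Let $(X,\omega)$ be a symplectic manifold of dimension $2n\geq6$, not necessarily compact. Let $f:\Sigma\to X$ be a smooth map from a compact connected oriented surface.
\begin{enumerate}
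\item[(a)] If $f^*\omega>0$ near $\partial\Sigma$ and $\int_\Sigma f^*\omega>0$, then $f$ is homotopic, relative to a neighbourhood of $\partial\Sigma$, to an immersion $f_1$ with $f_1^*\omega>0$.
\item[(b)] If $\partial\Sigma=\emptyset$ and $\int_\Sigma f^*\omega=0$, then $f$ is homotopic to an isotropic embedding.
\end{enumerate}
\end{theorem}

Here (a) is the relative $h$-principle for isosymplectic immersions, applied to an area form which equals $f^*\omega$ near $\partial\Sigma$ and has the same integral. The formal data exist because the space of symplectic linear maps $\R^2\to\R^{2n}$ is homotopy equivalent to $S^{2n-1}$. Part (b) is the $h$-principle for subcritical isotropic embeddings. The formal data exist because $T\Sigma\otimes\C$ embeds in any complex bundle of rank at least $3$ over $\Sigma$, and any two real monomorphisms $T\Sigma\to f^*TX$ are homotopic. Since $2n\geq6$, a small perturbation makes immersed symplectic surfaces embedded, and disjoint from any given surfaces.

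\section{Symplectic divisors}\label{divisors}

Let $\{D_i\}_{i\in S}$ be a finite transverse collection of compact codimension $2$ submanifolds. Put $D=\bigcup_iD_i$ and $D_I=\bigcap_{i\in I}D_i$. Following \cite[Definition 2.1]{TMZ}, we call the collection a \emph{simple crossings symplectic divisor} if every $D_I$ is symplectic and its symplectic orientation agrees with its orientation as an intersection. A subspace of $H^2(M,\R)$ is \emph{rational} if it is spanned by integral classes.

\begin{prop}\label{donaldson}
Let $V\subset H^2(M,\R)$ be a rational subspace containing $[\omega]$. Then $V$ has a basis of integral classes $e_1,\dots,e_b$ with the following properties:
\begin{enumerate}
\item $[\omega]=\sum_c\lambda_ce_c$ with all $\lambda_c>0$;
\item there is a simple crossings symplectic divisor indexed by $S=S_1\sqcup\dots\sqcup S_b$, with $|S_c|=n+1$, such that $D_i$ is connected and Poincar\'e dual to $e_c$ for every $i\in S_c$.
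\end{enumerate}
\end{prop}

\begin{proof}
Choose integral classes $u_k\in V$ at bounded distance from $k[\omega]$. Their images in $V/\R[\omega]$ are bounded. Choose integral classes $f_1,\dots,f_b\in V$ whose images are the vertices of a simplex containing the images of all the $-u_k$ in its interior, and set $e_c=u_k+f_c$. Some convex combination of the $e_c$, with positive coefficients, lies in $\R[\omega]$, and it equals $(k+O(1))[\omega]$. For large $k$ the $e_c$ are therefore a basis satisfying (1).

Fix a calibrated structure, with metric $g$. For $i\in S_c$ let $L_{k,i}$ be a Hermitian line bundle with connection, with real Chern class $e_c$, whose Chern form is $k\omega$ plus a harmonic form. The harmonic terms are bounded in every $C^r$ norm. Hence these bundles and their direct sums are asymptotically very ample and locally splittable in the sense of \cite[\S2]{Au2}.

Measure norms with the metric $kg$. A sequence of sections $s$ is \emph{asymptotically holomorphic} if $\nabla^rs=O(1)$ and $\nabla^r\overline\partial s=O(k^{-1/2})$ for all $r$. It is \emph{uniformly transverse} if, for some fixed $\eta>0$, the map $\nabla s$ has a right inverse of norm less than $\eta^{-1}$ wherever $|s|\leq\eta$. By \cite[Theorem 1.1]{Au2}, given $\delta>0$, any asymptotically holomorphic sequence of sections of such bundles is within $C^1$-distance $\delta$, for large $k$, of one which is also uniformly transverse.

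Uniform transversality is stable under small $C^1$ perturbations. We can thus apply this result in turn to the bundles $\bigoplus_{i\in I}L_{k,i}$, $I\subset S$, and obtain sections $s_i$ such that every $s_I=(s_i)_{i\in I}$ is uniformly transverse. Let $D_i=s_i^{-1}(0)$. For large $k$, along $D_I$ the maps $\partial s_I+t\overline\partial s_I$, $0\leq t\leq1$, are surjective with symplectic kernel. The map for $t=0$ is complex linear, so $\{D_i\}$ is a simple crossings symplectic divisor.

Connectedness follows from the usual Lefschetz argument \cite{D1,Au1}. At a critical point of $\log|s_i|^2$ we have $|\partial s_i|=|\overline\partial s_i|=O(k^{-1/2})$, hence $|s_i|>\eta$. The complex Hessian there is minus the curvature, up to $O(k^{-1/2})$, so the index is at least $n$. Thus $M$ is obtained from a neighbourhood of $D_i$ by attaching cells of dimension at least $n\geq2$.
\end{proof}

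The next statement is the regularization theorem of \cite{TMZ}. There the form is deformed within its cohomology class. By Moser's theorem we may move the divisor instead.

\begin{theorem}[{\cite[Theorem 2.13]{TMZ}}]\label{regular}
After an ambient isotopy, a simple crossings symplectic divisor has the following structure. The normal bundle of each $D_i$ has a Hermitian metric and a connection form $\sigma_i$, with integral $1$ on the circles of the fibres. Put $\mu_i(v)=\pi|v|^2$. For all small $\varepsilon$, the disc bundle $\{\mu_i<2\varepsilon\}$ is identified with a neighbourhood $U_i$ of $D_i$, and $U_I=\bigcap_{i\in I}U_i$ is identified with the fibre product $p_I:U_I\to D_I$ of these disc bundles over $D_I$. On $U_I$, the discs of $U_i$, the function $\mu_i$ and the form $\sigma_i$ are those of the $i$-th factor, and
\begin{equation}\label{normalform}
\omega=p_I^*(\omega|_{D_I})+\sum_{i\in I}d(\mu_i\sigma_i).
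\end{equation}
\end{theorem}

In particular $U_I=\emptyset$ if $|I|>n$, and on $U_I$ each $d\sigma_i$, $i\in I$, is the pull-back of a fixed form on $D_I$. On $U_i\setminus D_i$ let $X_i$ be the generator of the rotation of the discs, with $\sigma_i(X_i)=1$, and let $Y_i=\partial/\partial\mu_i$ be the radial field. For $j\neq i$ the flows of $X_i$ and $Y_i$ preserve $\mu_j$, $X_j$ and $Y_j$. Using the radial flows, one sees that the inclusion of
$$
W=M\setminus\bigcup_i\{\mu_i\leq\varepsilon/2\}
$$
in $M\setminus D$ is a homotopy equivalence. So $W$ is connected. As the $D_i$ of Proposition \ref{donaldson} are connected, there is an exact sequence
\begin{equation}\label{gysin}
H^1(M\setminus D,\R)\longrightarrow\R^S\longrightarrow H^2(M,\R)\longrightarrow H^2(M\setminus D,\R).
\end{equation}
The first map takes periods on meridians, and the second sends $(r_j)$ to $\sum r_j[D_j]$.

\begin{lemma}\label{log}
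If $\sum_jr_j[D_j]=0$, there is a closed $1$-form $\theta$ on $M\setminus D$ such that, for every $j$,
\begin{equation}\label{residue}
\theta(X_j)=r_j,\qquad\theta(Y_j)=0\qquad\text{on }\{\mu_j<\varepsilon\}\setminus D .
\end{equation}
Any such form extends smoothly to the complement of the $D_j$ with $r_j\neq0$.
\end{lemma}

\begin{proof}
By \eqref{gysin} there is a closed $\theta$ with periods $r_j$ on the meridians. We arrange \eqref{residue} for one index at a time. On $U_j\setminus D$, average $\theta$ over the flow of $X_j$ and pull the result back by the radial retraction onto $\{\mu_j=\varepsilon\}$. This gives a cohomologous form $\theta+df$ which satisfies \eqref{residue} for $j$.

If $\theta$ satisfies \eqref{residue} for an index $l\neq j$, then so does $\theta+df$, because the maps used preserve $\mu_l$, $X_l$ and $Y_l$. Hence $X_lf=Y_lf=0$ where $\mu_l<\varepsilon$. Let $\chi$ be a cut-off function equal to $1$ on $[0,\varepsilon]$ and supported in $[0,2\varepsilon)$. Then $\theta+d(\chi(\mu_j)f)$ satisfies \eqref{residue} for $j$ and for all the indices treated before.

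Let $x$ be a point such that $r_j=0$ for all $j\in I=\{j\mid x\in D_j\}$. Near $x$ the closed form $\theta$ vanishes on the fibres of $p_I$. It is therefore a pull-back from $D_I$, and it extends across $x$.
\end{proof}

\section{Pure and full almost complex structures on symplectic manifolds}\label{main}

Fix $V$, $e_c$ and $D_i$ as in Proposition \ref{donaldson}, with the structure given by Theorem \ref{regular}. By a \emph{normal disc} we mean a fibre of $\{\mu_i\leq\varepsilon\}\to D_i$ which meets no $U_j$ with $j\neq i$. Recall that a $2$-form $\tau$ is \emph{semipositive} if $\tau(v,Jv)\geq0$ for all $v$.

\begin{prop}\label{forms}
For small $\varepsilon$ there are a symplectic form $\omega_1$ isotopic to $\omega$, an $\omega_1$-calibrated $J$, and a compact set $K$ disjoint from $\overline W$, such that:
\begin{enumerate}
\item[(a)] each $e_c$ contains a closed, $J$-invariant, semipositive form $\tau_c$ supported in $K$;
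\item[(b)] each normal disc is $\omega_1$-symplectic, has area $\varepsilon$, and is $J$-holomorphic near $K$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a smooth function $\phi\leq0$ with compact support in $(0,\varepsilon/2)$, such that $|\phi'|\leq1$ everywhere and $\phi'=1$ on an open interval $\Delta$. Choose a smooth non-decreasing function $h$ going from $0$ to $1$, with $\supp h'\subset\Delta$. We write $\phi_i,\phi_i',h_i,h_i'$ for the compositions with $\mu_i$. Outside $U_i$ we extend $h_i$ by $1$ and the others by $0$. Put
$$
K_i=\{\mu_i\in\supp h'\},\qquad O_i=\{\mu_i\in\Delta\},\qquad K=\bigcup_iK_i .
$$

\emph{Step 1: the forms $\tau_c$.} Fix $c$ and an index $i_c\in S_c$. For $i\in S_c$ let $\theta_i$ be a form given by Lemma \ref{log} for the relation $[D_i]-[D_{i_c}]=0$. For $i,j\in S_c$ the form $\theta_{ij}=\theta_i-\theta_j$ is smooth outside $D_i\cup D_j$.

No point lies in all the $n+1$ sets $U_j$, $j\in S_c$. Hence $G_c=\sum_{j\in S_c}h_j\geq1$. For $i,j\in S_c$ set
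$$
w_j=\frac{h_j}{G_c},\qquad\alpha_i=\sum_{j\in S_c}w_j\,\theta_{ij}.
$$
Since $w_j$ vanishes near $D_j$, the form $\alpha_i$ is smooth on $M\setminus D_i$. Therefore
\begin{equation}\label{tau}
\tau_c=\frac1{G_c}\sum_{j\in S_c}h_j'\,d\mu_j\wedge\alpha_j
\end{equation}
is a smooth form on $M$, supported in $K$. We have $\sum w_j=1$, $\alpha_i-\alpha_j=\theta_{ij}$ and $\sum w_j\alpha_j=0$, where the sums run over $S_c$. It follows that
\begin{equation}\label{dalpha}
d\alpha_i=\sum_jdw_j\wedge(\alpha_i-\alpha_j)=-\sum_jdw_j\wedge\alpha_j=-\tau_c ,
\end{equation}
so $\tau_c$ is closed. By \eqref{residue}, where $0<\mu_j<\varepsilon$,
\begin{equation}\label{alphaX}
\alpha_i(X_j)=\begin{cases}\delta_{ij}-w_j&\text{if }j\in S_c,\\ 0&\text{if }j\notin S_c.\end{cases}
\end{equation}
In particular $\alpha_i$ has period $1$ on small meridians of $D_i$. By \eqref{dalpha} and Stokes' theorem, the integral of $\tau_c$ over a closed surface is its intersection number with $D_i$. Thus $[\tau_c]=e_c$.

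\smallskip
\emph{Step 2: the isotopy.} Consider the cohomologous closed forms
$$
\omega_s=\omega+s\sum_{i\in S}d\big(\phi_i(\alpha_i-\sigma_i)\big),\qquad0\leq s\leq1 .
$$
Fix $x\in M$ and let $I$ be the set of $i$ such that $x\in U_i$ and $\mu_i(x)\in\supp\phi$. For $j\notin I$ the functions $\phi_j$ and $h_j'$ vanish near $x$. If $I=\emptyset$, then $\omega_s=\omega$ near $x$. Otherwise \eqref{normalform}, \eqref{tau} and \eqref{dalpha} give, near $x$,
\begin{equation}\label{blocks}
\omega_s=\Omega_s+\sum_{i\in I}d\mu_i\wedge\vartheta_i,\qquad
\Omega_s=p_I^*(\omega|_{D_I})+\sum_{i\in I}(\mu_i-s\phi_i)\,d\sigma_i ,
\end{equation}
where, for $i\in S_c$,
$$
\vartheta_i=(1-s\phi_i')\,\sigma_i+s(\phi_i'+\kappa_i)\,\alpha_i,\qquad
\kappa_i=-\frac{h_i'}{G_c}\sum_{j\in S_c}\phi_j\geq0 .
$$

Let $\mathcal H=p_I^*T^*D_I\subset T^*M$. The form $\Omega_s$ lies in $\Lambda^2\mathcal H$. Since $0\leq\mu_i-s\phi_i\leq2\varepsilon$, it is a non-degenerate element of $\Lambda^2\mathcal H$ when $\varepsilon$ is small. This smallness condition involves only $\omega|_{D_I}$ and the fixed forms $d\sigma_i$.

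By \eqref{alphaX} the matrix $(\vartheta_i(X_j))_{i,j\in I}$ is block diagonal, with one block for each $c$. For $i,j\in I\cap S_c$,
$$
\vartheta_i(X_j)=(1+s\kappa_i)(\delta_{ij}-t_iw_j),\qquad t_i=\frac{s(\phi_i'+\kappa_i)}{1+s\kappa_i}\in[-1,1].
$$
There is an $l\in S_c$ with $x\notin U_l$, and $w_l(x)>0$. Hence $\sum_{j\in I\cap S_c}w_j(x)<1$. The matrix is thus strictly diagonally dominant, with positive diagonal, and so invertible. As $d\mu_i(X_j)=0$ and $d\mu_i(Y_j)=\delta_{ij}$, we get
\begin{equation}\label{splitting}
T_x^*M=\mathcal H\oplus\bigoplus_{i\in I}\R\langle d\mu_i,\vartheta_i\rangle .
\end{equation}
By \eqref{blocks}, $\omega_s$ is a sum of non-degenerate elements of the second exterior powers of these summands. So $\omega_s$ is symplectic, and the summands are symplectic and mutually orthogonal for its dual form. By Moser's theorem $\omega_1$ is isotopic to $\omega$.

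\smallskip
\emph{Step 3: the almost complex structure.} Take $s=1$. On $O_i$ we have $\phi_i'=1$, hence $\vartheta_i=(1+\kappa_i)\alpha_i$. So, over $O_i$, the plane $P_i=\R\langle d\mu_i,\alpha_i\rangle$ is one of the summands of \eqref{splitting}. Lemma \ref{planes} gives an $\omega_1$-calibrated $J$ preserving $P_i$ near $K_i$.

Let $F_i\subset TM|_{O_i}$ be the $\omega_1$-orthogonal complement of $\ker d\mu_i\cap\ker\alpha_i$, and let $q_i$ be the $\omega_1$-orthogonal projection onto $F_i$. Near $K_i$ the map $q_i$ commutes with $J$, and
$$
(1+\kappa_i)\,d\mu_i\wedge\alpha_i=\omega_1(q_i\cdot,q_i\cdot).
$$
Every summand of \eqref{tau} is therefore $J$-invariant and semipositive. This proves (a).

Along a normal disc of $D_i$ we have $I\subset\{i\}$. The disc is symplectic because $\vartheta_i(X_i)>0$, and its area is $\varepsilon$ by Stokes' theorem. In $O_i$ its tangent plane is the annihilator of $\mathcal H$, which is $F_i$. This proves (b).
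\end{proof}

We can now prove the main result.

\begin{theorem}\label{existence}
Every compact symplectic manifold $(M^{2n},\omega)$ admits a calibrated almost complex structure $J$ such that
$$
H^{1,1}_J(M)_\R=H^2(M,\R).
$$
This structure is $\mathcal C^\infty$ pure and full, and it is pure and full.

If $n\geq3$, one can choose $J$ so that there are disjoint embedded $J$-holomorphic curves $C_1,\dots,C_b$ whose classes form a basis of $H_2(M,\R)$, and
\begin{equation}\label{cones}
\mathcal K^t_J(M)=\mathcal K^c_J(M)=\{a\in H^2(M,\R)\mid a(C_c)>0,\ c=1,\dots,b\}.
\end{equation}
Every class in the closure of this cone then contains a smooth, $J$-invariant, semipositive form.
\end{theorem}

\begin{proof}
The statement is invariant under isotopy, so we may replace $\omega$ by $\omega_1$. The first part follows from Propositions \ref{forms} and \ref{criterion}, with $V=H^2(M,\R)$.

Let $n\geq3$. Take $\varepsilon$ so small that $(n+1)\varepsilon<\lambda_c$ for all $c$, and that each $D_i$ has a non-empty open subset lying in no other $U_j$. Choose an integer $N>0$ and classes $A_c\in H_2(M,\Z)$ with $e_{c'}(A_c)=N\delta_{cc'}$.

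Represent $A_c$ by a map $f$ from a closed connected oriented surface, transverse to all the $D_I$. The set $D_i\setminus\bigcup_{j\neq i}D_j$ is connected, so two intersection points with $D_i$ of opposite signs can be removed by attaching a tube. We are left with $N$ positive intersections with each $D_i$, $i\in S_c$, and with no others. After a homotopy, the surface is the union of $(n+1)N$ discs and a connected surface $\Sigma$, where $f$ maps the discs onto distinct normal discs, embeds a neighbourhood of each of them in the corresponding fibre, and sends $\Sigma$ into $W$. Then
$$
\int_\Sigma f^*\omega_1=N\lambda_c-(n+1)N\varepsilon>0 .
$$

Apply Theorem \ref{gromov}(a) to $f:\Sigma\to W$, and perturb. We obtain disjoint embedded symplectic surfaces $C_c$ in the classes $A_c$, which outside $W$ are contained in normal discs. By Proposition \ref{forms}(b) they are $J$-holomorphic near $K$. Choose a metric $g$ equal to $\omega_1(\cdot,J\cdot)$ near $K$, for which each $TC_c$ is orthogonal to its symplectic complement. Replace $J$ by $J_g$. The $C_c$ become $J$-holomorphic, and Proposition \ref{forms}(a) still holds.

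The right-hand side of \eqref{cones} is the open cone $\mathcal S$ spanned by $e_1,\dots,e_b$. A taming form has positive integral on each $C_c$, so $\mathcal K^c_J\subset\mathcal K^t_J\subset\mathcal S$. Conversely, let $a\in\mathcal S$. For small $\delta>0$ we can write $a=\delta[\omega_1]+\sum t_ce_c$ with $t_c>0$, and the form $\delta\omega_1+\sum t_c\tau_c$ calibrates $J$. Finally, the closure of $\mathcal S$ consists of the classes of the forms $\sum t_c\tau_c$ with $t_c\geq0$.
\end{proof}

\begin{rem}{\rm
The first equality in \eqref{cones} agrees with the comparison theorem \cite[Theorem 1.3]{LZ}, which we have not used. Pairing with the $\tau_c$ shows also that the class of any closed positive current of bidimension $(1,1)$ is a non-negative combination of $C_1,\dots,C_b$.}
\end{rem}

\section{Generic calibrated almost complex structures}\label{generic}

In this section $n\geq3$.

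\begin{definition}
A calibrated $J$ is \emph{$r$-rigid} at $x$ if every closed $2$-form $\beta$ defined near $x$, such that $\pi^-_J\beta$ has vanishing $r$-jet at $x$, satisfies $\beta_x\in\R\,\omega_x$.
\end{definition}

This property depends only on the $r$-jet of $J$ at $x$. In Darboux coordinates, $J$ is a map to the Siegel half-space. This is an open semialgebraic subset of $\R^m$, $m=n^2+n$, on which the entries of $J$ are rational functions. Let $s_r$ be the dimension of the space of homogeneous polynomials of degree $r$ on $\R^{2n}$. The $r$-jets of calibrated structures at $0$ form a manifold of dimension $m(s_0+\dots+s_r)$.

\begin{lemma}\label{jets}
The $r$-jets at $0$ which are not $r$-rigid form a semialgebraic set whose codimension tends to infinity with $r$.
\end{lemma}

\begin{proof}
This set is a projection of the semialgebraic set $\mathcal X_r$ of pairs $(j^rJ,j^r\beta)$ such that $\beta$ is closed, $\beta(0)\notin\R\omega$ and $j^r(\pi^-_J\beta)=0$. For $r\geq1$, a non-empty fibre of $\mathcal X_r\to\mathcal X_{r-1}$ is an affine space over the kernel of
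\begin{equation}\label{linear}
(A_r,\beta_r)\longmapsto\ell(A_r)+\pi^-\beta_r .
\end{equation}
Here $A_r$ is an $\R^m$-valued homogeneous polynomial of degree $r$, and $\beta_r$ is a closed $2$-form with homogeneous coefficients of degree $r$. The projection $\pi^-$ is that of $J(0)$, and $\ell:\R^m\to E^2$ is the derivative of $J\mapsto\pi^-_J\beta(0)$ at $J(0)$. We claim that \eqref{linear} has rank at least $(4n-6)s_r$.

Choose unitary coordinates with $\beta(0)=\frac i2\sum\nu_j\,dz_j\wedge d\bar z_j$, and identify $E^2$ with $\Lambda^{0,2}$. The nearby calibrated structures have $(1,0)$-forms $dz_j+\sum_kA_{jk}d\bar z_k$, with $A$ complex symmetric. Up to a non-zero constant,
$$
\ell(A)=\sum_{j<k}(\nu_j-\nu_k)A_{jk}\,d\bar z_j\wedge d\bar z_k .
$$
Write $\Lambda^{0,1}=\Lambda_1\oplus\Lambda_2$, where $\Lambda_1$ is spanned by the $d\bar z_j$ with $\nu_j=\nu_1$ and $\Lambda_2$ by the others. Both summands are non-zero. The image of $\ell$ contains $\Lambda'=\Lambda_1\wedge\Lambda_2$, whose real dimension is at least $2(n-1)$.

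Let $\xi$ be a real covector such that $\xi^{0,1}$ has non-zero components in both summands. Modulo $\Lambda'$, the map $\gamma\mapsto\pi^-(\xi\wedge\gamma)$ has real rank $2(n-2)$. So there are a space $F$ of covectors, of dimension $2(n-2)$, and a linear map $q:E^2\to F$ vanishing on $\Lambda'$, such that $q\pi^-(\xi\wedge\gamma)=\gamma$ for $\gamma\in F$. In linear coordinates with $\xi=du_1$, the operator $q\pi^-d$ acts on $F$-valued functions as
$$
\frac{\partial}{\partial u_1}+\sum_{j>1}B_j\frac{\partial}{\partial u_j},
$$
with constant matrices $B_j$. Solving recursively in powers of $u_1$, we see that it maps the homogeneous polynomials of degree $r+1$ onto those of degree $r$. Thus the image of \eqref{linear} contains all $\Lambda'$-valued homogeneous polynomials of degree $r$, and $q$ maps it onto the $F$-valued ones. The claim follows.

By the Poincar\'e lemma, the forms $\beta_r$ make up a space of dimension $2ns_{r+1}-s_{r+2}=(2n-1+o(1))s_r$. Hence
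$$
\dim\mathcal X_r-\dim\mathcal X_{r-1}\leq\big(m-(2n-5)+o(1)\big)s_r .
$$
Since $2n-5\geq1$, the lemma follows by summing over $r$.
\end{proof}

Fix $r$ such that this codimension exceeds $2n$. We say that $J$ is \emph{rigid} on a set if it is $r$-rigid at all its points.

\begin{theorem}\label{rigid}
On a symplectic manifold of dimension at least $6$, the calibrated structures which are rigid everywhere form a residual set in the $\mathcal C^\infty$ topology. If $J$ is rigid on a connected open set, every closed $J$-invariant $2$-form on that set is a constant multiple of $\omega$. In particular $H^{1,1}_J(M)_\R=\R[\omega]$ for a generic calibrated $J$.
\end{theorem}

\begin{proof}
Over a Darboux chart, the jets which are not $r$-rigid form a finite union of submanifolds of codimension greater than $2n$. By Thom's transversality theorem the $r$-jet of a generic $J$ avoids them. Where $J$ is rigid, a closed invariant form equals $f\omega$ for some function $f$. Then $df\wedge\omega=0$, so $df=0$.
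\end{proof}

The cases between Theorems \ref{existence} and \ref{rigid} also occur.

\begin{theorem}\label{realization}
Let $(M^{2n},\omega)$ be compact, with $n\geq3$. For every rational subspace $V\subset H^2(M,\R)$ containing $[\omega]$ there is a calibrated $J$ with $H^{1,1}_J(M)_\R=V$. If $[\omega]$ is rational, the dimension of $H^{1,1}_J(M)_\R$ thus takes every value from $1$ to $b_2(M)$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{forms} to $V$, and change $J$ away from $K$ so that it is rigid on $W$. The forms $\tau_c$ show that $V\subset H^{1,1}_J(M)_\R$. If $\beta$ is closed and $J$-invariant, then $\beta=t\omega_1$ on $W$ for a constant $t$. So $[\beta]-t[\omega]$ restricts to zero on $M\setminus D$. By \eqref{gysin} it is a combination of the $[D_i]$, and $[\beta]\in V$.
\end{proof}

\section{Hard Lefschetz condition}\label{lefschetz}

The Hard Lefschetz condition requires multiplication by $[\omega]^k$ to be an isomorphism from $H^{n-k}(M,\R)$ to $H^{n+k}(M,\R)$ for all $k$. Under this condition, a calibrated $\mathcal C^\infty$ pure and full structure is pure and full \cite[Theorem 4.1]{FT}. Theorem \ref{existence} shows that the condition is not necessary for the existence of such structures. The next result shows that it does not force calibrated structures to be pure and full, in either sense.

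\begin{theorem}\label{nonpure}
Let $(M^{2n},\omega)$ be compact, with $n\geq3$ and $b_2(M)\geq2$. Then there is a calibrated $J$ which is not $\mathcal C^\infty$ full. If some non-torsion class $A\in H_2(M,\Z)$ satisfies $[\omega](A)=c_1(A)=0$, then $J$ can be chosen so that, in addition, it is not pure.
\end{theorem}

\begin{proof}
The integral classes of positive area span $H_2(M,\R)$. By Theorem \ref{gromov}(a) there are disjoint embedded symplectic surfaces whose classes span it. Choose $J$ so that they are holomorphic, and so that $J$ is rigid outside a thin closed tubular neighbourhood $B$ of their union. Then
$$
H^J_{1,1}(M)_\R=H_2(M,\R),\qquad H^{(2,0),(0,2)}_J(M)_\R=0 .
$$
The surfaces have codimension at least $4$, so $M\setminus B$ is connected and the restriction $H^2(M,\R)\to H^2(M\setminus B,\R)$ is injective. By Theorem \ref{rigid}, $H^{1,1}_J(M)_\R=\R[\omega]$. Hence $J$ is not $\mathcal C^\infty$ full.

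For the second assertion, let $J_*$ be a rigid calibrated structure on an open subset of $\R^{2n}$. On the vector bundle of $r$-jets of closed $2$-forms, consider the maps
$$
j^r\beta\longmapsto j^r(\pi^-\beta),\qquad j^r\beta\longmapsto\beta\bmod\R\omega .
$$
The kernel of the first is contained in that of the second. On some ball $O$ the first has constant rank. Over $O$ there is then a smooth bundle map $Q$, from $r$-jets of sections of $E^2$ to $\Lambda^2/\R\omega$, such that
\begin{equation}\label{inverse}
\beta\equiv Q\big(j^r(\pi^-\beta)\big)\bmod\R\omega\qquad\text{for every closed }\beta .
\end{equation}

By Theorem \ref{gromov}(b), $A$ is represented by a connected embedded isotropic surface $\Sigma$, and $\Sigma$ also has an isotropic embedding in $O$. Since $c_1(A)=0$, both symplectic normal bundles are trivial. By the isotropic neighbourhood theorem \cite{We}, the two embeddings have symplectomorphic neighbourhoods. We use this to transport $J_*$ and $Q$ to a neighbourhood of $\Sigma$ in $M$. Now repeat the first part of the proof, with the symplectic surfaces disjoint from $\Sigma$, with $J=J_*$ near $\Sigma$, and with a tubular neighbourhood of $\Sigma$ added to $B$.

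As $\omega|_\Sigma=0$, the formula
$$
T(\beta)=\int_\Sigma Q\big(j^r(\pi^-\beta)\big),\qquad\beta\in\Omega^2(M)_\R,
$$
defines a current. It vanishes on $J$-invariant forms. By \eqref{inverse} it agrees with integration over $\Sigma$ on closed forms. So $T$ is closed, anti-invariant and homologous to $\Sigma$. Therefore
$$
0\neq A\in H^J_{(2,0),(0,2)}(M)_\R\cap H^J_{1,1}(M)_\R ,
$$
and $J$ is not pure.
\end{proof}

\begin{ex}{\rm
Let $M$ be a projective manifold of complex dimension at least $3$, with $b_2(M)\geq3$, and let $\omega$ be an integral K\"ahler form. The standard torus $T^6$ is an instance. The Hard Lefschetz condition holds, and the two rational equations $[\omega](A)=c_1(A)=0$ have a non-zero solution. So $\omega$ calibrates a structure which is neither pure nor $\mathcal C^\infty$ full. This answers the question in \cite[\S4]{FT}.}
\end{ex}

\begin{ex}{\rm
A symplectic nilmanifold which is not a torus never satisfies the Hard Lefschetz condition \cite{BG}. By Theorem \ref{existence}, each of its symplectic forms, invariant or not, calibrates a pure and full structure.}
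\end{ex}

\section{The decomposition in higher degrees}

We say that $J$ is $\mathcal C^\infty$ pure and full \emph{in every degree} if each $H^k(M,\R)$ is the direct sum, over $p+q=k$ and $p\leq q$, of the spaces of classes of closed real forms of type $(p,q)+(q,p)$.

\begin{theorem}\label{alldegrees}
Let $(M,\omega)$ be a compact symplectic manifold. Suppose that $\dim M=6$, or that the algebra $H^*(M,\R)$ is generated in degrees at most $2$. Then the structure $J$ of Theorem \ref{existence} can be chosen $\mathcal C^\infty$ pure and full in every degree.
\end{theorem}

\begin{proof}
Say that a class is of \emph{middle type} if it contains a real form of type $(p,q)+(q,p)$ with $|p-q|\leq1$. It is enough to make all classes of middle type. Indeed, a closed form of type $(p,q)+(q,p)$ with $|p-q|\geq2$ then pairs trivially with all classes of complementary degree, so it is exact.

Suppose that the cohomology is generated in degrees at most $2$. It is then spanned by products of classes of degree $2$ and at most one class of degree $1$. These are of middle type by Theorem \ref{existence}.

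Let $\dim M=6$. Degrees $0,1,5,6$ are automatic, and degrees $2$ and $4$ are covered by Theorem \ref{existence} and Proposition \ref{criterion}. By Lemma \ref{elliptic}, it remains to arrange that $E^3$ has no non-zero closed section.

A non-zero element $\psi$ of $E^3$ lies in an open $GL(6,\R)$-orbit of $3$-forms. Given the orientation, it determines $J$ by a smooth semialgebraic formula \cite{Hi}. The closed $3$-forms with homogeneous coefficients of degree $j$ make up a space of dimension
$$
15s_{j+1}-6s_{j+2}+s_{j+3}=(10+o(1))s_j ,
$$
while $m=12$. So, among jets of calibrated structures of sufficiently high order, those which come from a closed $\psi$ with $\psi(0)\neq0$ have codimension greater than $6$. By transversality there are calibrated structures for which $E^3$ has no non-zero closed local section.

Make $J$ equal to such a structure on a small ball in $W$, changing it only away from $K$ and from the curves $C_c$. The conclusions of Theorem \ref{existence} are not affected. Let $\psi=\Psi+\overline\Psi$ be closed, with $\Psi$ of type $(3,0)$. Then $\Psi$ vanishes on the ball. The $(3,1)$-part of $d\psi=0$ is $\overline\partial\Psi=0$, so $\Psi$ solves the equation $\overline\partial^*\overline\partial\Psi=0$, which is of Laplace type. By unique continuation \cite{Ar}, $\Psi=0$.
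\end{proof}

\begin{thebibliography}{99}

\bibitem{ATZ} D. Angella, A. Tomassini, W. Zhang, On cohomological decomposability of almost-K\"ahler structures, \emph{Proc. Amer. Math. Soc.} \textbf{142} (2014).

\bibitem{Ar} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, \emph{J. Math. Pures Appl.} \textbf{36} (1957).

\bibitem{Au1} D. Auroux, Asymptotically holomorphic families of symplectic submanifolds, \emph{Geom. Funct. Anal.} \textbf{7} (1997).

\bibitem{Au2} D. Auroux, Estimated transversality in symplectic geometry and projective maps, in \emph{Symplectic Geometry and Mirror Symmetry}, World Scientific, 2001; arXiv:math/0010052.

\bibitem{BG} C. Benson, C. S. Gordon, K\"ahler and symplectic structures on nilmanifolds, \emph{Topology} \textbf{27} (1988).

\bibitem{D1} S. K. Donaldson, Symplectic submanifolds and almost-complex geometry, \emph{J. Differential Geom.} \textbf{44} (1996).

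\bibitem{D2} S. K. Donaldson, Two-forms on four-manifolds and elliptic equations, in \emph{Inspired by S. S. Chern}, World Scientific, 2006.

\bibitem{DLZ} T. Dr\u aghici, T.-J. Li, W. Zhang, Symplectic forms and cohomology decomposition of almost complex four-manifolds, \emph{Int. Math. Res. Not.} (2010).

\bibitem{EM} Y. Eliashberg, N. Mishachev, \emph{Introduction to the $h$-Principle}, Amer. Math. Soc., 2002.

\bibitem{FT} A. Fino, A. Tomassini, On some cohomological properties of almost complex manifolds, \emph{J. Geom. Anal.} \textbf{20} (2010); arXiv:0811.4765.

\bibitem{Gr} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem{Hi} N. Hitchin, The geometry of three-forms in six dimensions, \emph{J. Differential Geom.} \textbf{55} (2000).

\bibitem{Le} M. Lejmi, Strictly nearly K\"ahler $6$-manifolds are not compatible with symplectic forms, \emph{C. R. Math. Acad. Sci. Paris} \textbf{343} (2006).

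\bibitem{LZ} T.-J. Li, W. Zhang, Comparing tamed and compatible symplectic cones and cohomological properties of almost complex manifolds, \emph{Comm. Anal. Geom.} \textbf{17} (2009); numbering as in arXiv:0708.2520.

\bibitem{MO} D. McDuff, E. Opshtein, Nongeneric $J$-holomorphic curves and singular inflation, \emph{Algebr. Geom. Topol.} \textbf{15} (2015).

\bibitem{Mc} M. McLean, The growth rate of symplectic homology and affine varieties, \emph{Geom. Funct. Anal.} \textbf{22} (2012).

\bibitem{OA} OpenAI, Taming implies compatibility on four-manifolds, preprint (2026), github.com/openai/math.

\bibitem{Op} E. Opshtein, Singular polarizations and symplectic embeddings, arXiv:1011.6358.

\bibitem{TWZZ} Q. Tan, H. Wang, Y. Zhang, P. Zhu, On cohomology of almost complex $4$-manifolds, \emph{J. Geom. Anal.} \textbf{25} (2015).

\bibitem{TWZ} Q. Tan, H. Wang, J. Zhou, Primitive cohomology of degree $2$ on compact symplectic manifolds, arXiv:1403.1963.

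\bibitem{TMZ} M. F. Tehrani, M. McLean, A. Zinger, Normal crossings singularities for symplectic topology, \emph{Adv. Math.} \textbf{339} (2018); arXiv:1410.0609.

\bibitem{To} A. Tomassini, Some examples of non calibrable almost complex structures, \emph{Forum Math.} \textbf{14} (2002).

\bibitem{We} A. Weinstein, \emph{Lectures on Symplectic Manifolds}, Amer. Math. Soc., 1977.

\end{thebibliography}
\end{document}
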